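# Aperiodic ground states of a dipolar Bose-Einstein condensate in a square optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a square optical lattice can prevent a dipolar Bose-Einstein condensate from forming any crystal. We work with the three-dimensional extended Gross-Pitaevskii functional of an infinite layer, without a variational ansatz. In a deep lattice of any spacing there is no periodic ground state at most fillings between zero and one droplet per site, and the fraction of such fillings tends to one as the depth grows. The ground states at these fillings are superfluid. Uncountably many of them have neither fourfold nor sixfold symmetry. At every lattice depth, we also prove that phases of different density cannot coexist.

---

A frustrated system cannot satisfy all of its competing interactions at once. In the strongest form of frustration, no periodic arrangement minimizes the energy, however large its unit cell. This is known to happen in the Frenkel-Kontorova chain [1] and in one-dimensional lattice gases with convex repulsion [2], including dipolar ones [3]. Those models consist of discrete particles, so an irrational filling is automatically aperiodic. A condensate is a continuous field, and a periodic array of its droplets can hold any density.

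Halperin, Ronen, and Bohn [4] introduced frustration into a dipolar Bose-Einstein condensate (DBEC) by applying a square lattice to its hexagonal droplet array. For a trapped cloud of $10^5$ atoms they found numerical ground states with neither symmetry, some of them split between two patterns. Guo, Gan, and Zhu [5] found further low-symmetry states numerically, using a quasi-two-dimensional reduction in a periodic box. Finite calculations cannot decide whether the bulk eventually settles into a crystal with a larger cell. On the rigorous side, Lewin and Nam [6] proved that translation symmetry breaks in nonlocal Gross-Pitaevskii theories without a lattice. They left periodicity open.

Here we show that, in a deep lattice, the bulk DBEC usually has no periodic ground state. The result covers the atomic species, scattering length, axial trap, and all lattice spacings of Ref. [4].

The proof combines two facts. First, the $1/r^3$ repulsion forces the density to be continuous in the chemical potential. This mechanism is due to Spivak and Kivelson [7] and was proved for Ising models by Biskup, Chayes, and Kivelson [8]; we establish it for the condensate. Second, each fixed pattern of droplets has bounded compressibility. A deep lattice fills over a narrow range of chemical potential, so the countably many periodic patterns can together supply only a small part of the change in density.

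***Model.—*** We use the extended Gross-Pitaevskii equation (EGPE) of Ref. [4]. The dipoles point along $z$, the scattering length satisfies $0<a<a_{dd}$, the axial trap frequency is $\omega_z>0$, and the quantum fluctuation coefficient is $\gamma_{QF}$. The lattice has depth $V_0>0$ and spacing $d=2\pi/k$:

$$V_{\rm lat}(\mathbf x)=\tfrac14V_0(\cos kx+\cos ky),\qquad \mathbf x=(x,y).$$

Let $G=4\pi\hbar^2(a_{dd}-a)/m$. We measure energy in $E_0=G^3/\gamma_{QF}^2$, density in $G^2/\gamma_{QF}^2$, and length in $\hbar/\sqrt{2mE_0}$. Apart from the lattice, two parameters remain:

$$w=\frac{\hbar\omega_z}{2E_0},\qquad b=\frac{3a_{dd}}{a_{dd}-a}.$$

For $^{162}$Dy with $a=85a_0$, $a_{dd}=131a_0$, and $\omega_z/2\pi=250$ Hz, as in Ref. [4], $w\approx0.015$.

Divide space into cells $Q_j$, $j\in\mathbb Z^2$, each a square column centered on a lattice minimum. Let $\phi(\mathbf x)>0$ be the periodic ground state of $-\nabla^2+V_{\rm lat}$, with eigenvalue $e_0$. We normalize it by $\max\phi=5/4$, and let $A$ be the integral of $\phi^2$ over one square. All three-dimensional integrals, inner products, and $L^p$ norms use the measure $d^3r/A$. With $\mu$ measured from $e_0$ and $\rho=\psi^2$, the grand potential $E-\mu N$ becomes

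$$\Omega_\mu[\psi]=\int\Big[\phi^2\Big|\nabla\frac\psi\phi\Big|^2+(w^2z^2-\mu)\psi^2-\frac{\psi^4}2+\frac25|\psi|^5\Big]+\frac b2\langle\rho,T\rho\rangle. \tag{1}$$

Here $T$ is the Fourier multiplier $p_z^2/|\mathbf p|^2$, so $0\le T\le1$. Away from the origin its kernel is $(1-3\cos^2\theta)/4\pi r^3$. For $\psi\ge0$ the EGPE reads

$$\big(-\nabla^2+V_{\rm lat}-e_0+w^2z^2-\psi^2+\psi^3+bT\rho\big)\psi=\mu\psi. \tag{2}$$

Define the population and norm of a cell by

$$N_j=\int_{Q_j}\psi^2,\qquad \|\psi\|_j^2=\int_{Q_j}\Big[\phi^2\Big|\nabla\frac\psi\phi\Big|^2+(1+z^2)\psi^2\Big].$$

Following Ref. [6], a *ground state* is a function $\psi\ge0$ with $\sup_j\|\psi\|_j<\infty$ whose grand potential cannot be lowered by any change confined to finitely many cells. The change may be arbitrarily large, so metastable states are excluded. Complex competitors do no better than their moduli. Every ground state solves Eq. (2). We call a state *periodic* if it is invariant under two independent in-plane translations.

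Let $\ell=\min\{d,(V_0k^2/8)^{-1/4}\}$ be the width of a well, and put $\mathbf u=\mathbf x/\ell$, measured from the center of a cell. Below, $c$ and $C$ are positive constants, uniform for bounded $\mu$. They are independent of $V_0$ except in Theorems 1 and 2 and their proofs. We use two standard facts from the harmonic approximation [9].

- For all $V_0$, $c\ell^2\le A\le C\ell^2$, and $\ell^2(V_{\rm lat}-e_0)\ge c|\mathbf u|^2-C$ on a cell.
- As $V_0\to\infty$, $\phi$ restricted to one square tends to $\frac54e^{-|\mathbf u|^2/2}$ in $L^p(d^2u)$ for $2\le p\le6$. The next Neumann eigenvalue on the square lies at least $c/\ell^2$ above $e_0$.

Since $\phi$ obeys Neumann conditions on each square, the first fact and the Sobolev inequality give

$$\int_{Q_j}\big[|\nabla_{\mathbf u,z}\psi|^2+(1+|\mathbf u|^2+z^2)\psi^2\big]+\|\psi\|^2_{L^6(Q_j)}\le C\|\psi\|_j^2. \tag{3}$$

Write $\rho_j$ for the restriction of $\rho$ to $Q_j$. The kernel of $T$ differs from $1/4\pi|\mathbf x|^3$ by at most $Cz^2/|\mathbf x|^5$. For cells that do not touch, and bounded cell norms, this gives

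$$b\langle\rho_i,T\rho_j\rangle=\frac{KN_iN_j}{|i-j|^3}+O\Big(\frac A{|i-j|^4}\Big),\qquad K=\frac{bA}{4\pi d^3}. \tag{4}$$

**Lemma 1.** *Ground states exist at every $\mu$ and satisfy $\|\psi\|_j\le C$. At fixed parameters they form a compact set under cellwise $L^2$ convergence.*

*Proof.* Let $S=\sup_j(\|\psi\|_j^2+\int_{Q_j}\psi^5)$, which is finite by Eq. (3). Splitting a cell at $|\mathbf u|^2+z^2=R^2$ gives $N_j\le C(R^{9/5}S^{2/5}+S/R^2)$. Taking $R=S^{3/19}$ and interpolating,

$$\int_{Q_j}\psi^p\le CS^{(9+2p)/19},\qquad 2\le p\le5.$$

For cells that do not touch, the kernel is at most $C(|i-j|+|z-z'|)^{-3}$ in modulus. Young's inequality in $z$ and Hölder's inequality in $\mathbf x$ bound their interaction by

$$CA^{1/5}|i-j|^{-11/5}\|\rho_i\|_{5/3}\|\rho_j\|_{5/3}\le C|i-j|^{-11/5}S^{94/95},$$

which is summable. For nearby cells we use $\|T\|\le1$.

Multiply Eq. (2) by $\chi^2\psi$ and integrate, where the cutoff $\chi(\mathbf x)$ equals one on $Q_j$ and vanishes beyond its neighbors. Taking the supremum over $j$ gives

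$$S\le C\big(S^{13/19}+S^{17/19}+S^{94/95}\big),$$

so $S\le C$.

A sequence obeying this bound has a subsequence that converges weakly in every cell norm, and strongly in $L^p(Q_j)$ for $2\le p<6$. For a fixed local change $\eta$, the difference $\Omega_\mu[\psi+\eta]-\Omega_\mu[\psi]$ passes to the limit, because its gradient and trap terms are affine in $\psi$ and its dipolar tail is uniformly summable. This proves compactness.

For existence, add an in-plane harmonic trap. The functional is then coercive and has a nonnegative minimizer. The added term is positive, so the same bound holds. Letting the trap frequency tend to zero gives a ground state. ∎

In particular, our ground states include the local limits of trapped condensates as the trap is opened.

***Lattice.—*** We first state the results for general, weak, and deep lattices, and then prove them in that order.

**Theorem 1.** *Fix any $V_0$, $d$, $w$, and $b$.*

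*(a) The average of $N_j$ over an $R\times R$ block tends to a limit $n(\mu)$ as $R\to\infty$, uniformly over blocks and over ground states at $\mu$. The function $n$ is nondecreasing and continuous. For $0<|\mu_1-\mu_2|\le\frac12$,*

$$|n(\mu_1)-n(\mu_2)|^2\le\frac{C}{\ln(1/|\mu_1-\mu_2|)}.$$

*(b) If $n(\mu)>0$, every ground state has a nonzero superfluid fraction. It has no threefold or sixfold axis, and its periods, if any, are lattice vectors.*

Thus hexagonal and checkerboard phases of different density cannot coexist in the bulk. Nor can one turn directly into the other as $\mu$ varies.

**Theorem 2.** *For each $b$ there is $w_0>0$ such that the following holds for all $w<w_0$, $V_0>0$, and $d>0$. Ground states exist at every sufficiently small density $n>0$. Each is either aperiodic or has at least $c/n$ lattice sites in its unit cell.*

In a weak axial trap, an arbitrarily weak lattice therefore produces either aperiodic ground states or infinitely many distinct crystals.

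For the main result, let $N_*$ be the population of a fully occupied deep well. It is defined in Lemma 2 and does not depend on $V_0$. We call $\nu=n/N_*$ the filling.

**Theorem 3.** *Fix $d$, $b$, and $w\le1/4$. For every $\epsilon>0$ there is a depth $V_1$ such that, for each $V_0\ge V_1$, the following holds on a set of fillings $\nu\in(0,1)$ of measure at least $1-\epsilon$. Ground states of filling $\nu$ exist, and none is periodic. Uncountably many of them have no threefold, fourfold, or sixfold axis.*

*Proof of Theorem 1.* (a) Take ground states $\psi_1,\psi_2$ at $\mu_1,\mu_2$, and put $q_j=N_j^{(1)}-N_j^{(2)}$. Exchange the two states inside an $L\times L$ block $B$, interpolating linearly in the surrounding ring of cells. Neither grand potential can decrease, so the sum of the two changes is nonnegative.

In this sum, terms involving the ring contribute $O(L)$. Terms inside $B$ cancel, apart from $(\mu_1-\mu_2)\sum_Bq_j$. By Eq. (4), a pair of cells on opposite sides of the ring contributes $-Kq_iq_j/|i-j|^3$, with errors that total $O(L)$. Hence

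$$K\sum_{i\in B,\;j\notin B}\frac{q_iq_j}{|i-j|^3}\le(\mu_1-\mu_2)\sum_{j\in B}q_j+CL. \tag{5}$$

The largest population of an $R\times R$ block $B_R$, over all ground states at $\mu$, is subadditive under tiling. The smallest is superadditive. After division by $R^2$ they therefore converge, to limits $n^+(\mu)\ge n^-(\mu)$.

For each $R$, choose $\psi_1$ with the largest population and $\psi_2$ with the smallest. The mean of $q$ over $B_R$ tends to $\bar q=n^+(\mu_1)-n^-(\mu_2)$. Along a subsequence, all the correlations

$$\Gamma(r)=\lim R^{-2}\sum_{i\in B_R}q_iq_{i+r}$$

exist. The function $\Gamma-\bar q^2$ is the autocorrelation of $q-\bar q$. By Herglotz's theorem,

$$\Gamma(r)=\bar q^2+\int\cos(p\cdot r)\,d\sigma(p),$$

where $\sigma$ is a positive measure on $[-\pi,\pi]^2$ of mass at most $C$. Averaging Eq. (5) over positions of $B$ in $B_R$ gives

$$\sum_{r\ne0}J_L(r)\Gamma(r)\le C(1+|\mu_1-\mu_2|L), \tag{6}$$

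where

$$J_L(r)=\frac{L^2-(L-|r_1|)_+(L-|r_2|)_+}{L|r|^3}.$$

This kernel satisfies $0\le J_L\le C/|r|^2$, and its nearest-neighbor differences are at most $C/|r|^3$. It is at least $c/|r|^2$ for $|r|\le L$, so $\sum_r J_L\ge c\ln L$.

We also have $\sum_rJ_L(r)\cos(p\cdot r)\ge-C$ for all $p$ and $L$. The terms with $|r|\le1/|p|$ are nonnegative. The remaining part of $J_L$ has total variation at most $C|p|$, including the jump at the cutoff. Summation by parts along the larger component of $p$ then bounds its Fourier transform by $C$.

Equation (6) therefore yields

$$[n^+(\mu_1)-n^-(\mu_2)]^2\ln L\le C(1+|\mu_1-\mu_2|L).$$

Taking $\mu_1=\mu_2$ and $L\to\infty$ shows that $n^+=n^-$. Taking $L=\lceil1/|\mu_1-\mu_2|\rceil$ gives the stated bound. Monotonicity follows on dividing Eq. (5) by $L^2$, since its left side is $O(L\ln L)$.

(b) For some fixed $R$, every $R\times R$ block has population at least $nR^2/2$. By Lemma 1, at least half of it lies in a fixed slab $|z|\le Z$. The effective potential in Eq. (2) is bounded in $L^2$ on unit balls, uniformly on every slab. Harnack's inequality for such potentials [10] gives $\psi>0$ everywhere and $\psi\ge c$ on $|z|\le Z$.

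A phase twist $\Theta$ between opposite faces of a large square then costs at least $c\Theta^2$, whatever the size of the square. This is a nonzero superfluid fraction in the sense of Leggett [11].

Finally, dividing Eq. (2) by $\psi$ expresses $V_{\rm lat}$ in terms of the density. Every planar symmetry of the density is therefore a symmetry of the square lattice. ∎

*Proof of Theorem 2.* We first show that the vacuum is unstable at $\mu=0$. Take the trial state $\phi(\mathbf x)v(\mathbf x-\mathbf x_0,z)$, where $v$ is a Gaussian of widths $\sigma_\perp$ and $\sigma_z$. Average Eq. (1) over $\mathbf x_0$, and denote cell averages by bars.

The dipolar term becomes a sum over the Fourier components of $\phi^2$, each of which shifts the multiplier by a reciprocal lattice vector. At fixed $p_z$, the multiplier and the Gaussian both decrease with $|\mathbf p_\perp|$, so a shift can only lower their overlap. The averaged $\langle\rho,T\rho\rangle$ is thus at most $\overline{\phi^4}\langle v^2,Tv^2\rangle$.

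Fix $\sigma_\perp/\sigma_z$ so small that $b\langle v^2,Tv^2\rangle\le\frac12\int v^4$. After optimizing the amplitude, the averaged energy per atom is at most

$$\frac1{\sigma_\perp^2}+\frac1{2\sigma_z^2}+\frac{w^2\sigma_z^2}2-c_0\beta,\qquad \beta=\frac{(\overline{\phi^4})^3}{\overline{\phi^2}\,(\overline{\phi^5})^2},$$

where $c_0>0$ is a pure number. The ratio $\beta$ is a positive continuous function of $V_0d^2$, with limits $1$ at zero and $25/32$ at infinity. It is therefore bounded away from zero. Taking the widths large and then $w$ small makes the energy negative for every lattice.

It follows that $n(0)>0$. Otherwise, translates of a ground state would converge to the vacuum, which Lemma 1 would make a ground state. On the other hand, $\Omega_{-1}\ge0$, so $n(-1)=0$. By Theorem 1, every density in $(0,n(0))$ occurs, and only for $-1<\mu<0$.

For such a ground state let $M=\sup_j\|\psi\|_j$ and $N_{\max}=\sup_jN_j$. Multiply Eq. (2) by $\chi^2\psi$, with $\chi=e^{-\sqrt{w/2}\,|\mathbf x|}$ centered on any cell. Since $-\partial_z^2+w^2z^2\ge w$, the localization error $\frac w2\int\chi^2\psi^2$ is at most half of the kinetic and trap energy of $\chi\psi$. Hence

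$$M^2\le C\Big(\sup_j\int_{Q_j}\psi^4+N_{\max}^2\Big)\le CN_{\max}^{1/2}M^3.$$

Since $0<M\le C$, we get $N_{\max}\ge c$. A periodic state of density $n$ must then have at least $c/n$ sites per unit cell. ∎

We now turn to deep lattices. As $V_0\to\infty$, both $\overline{\phi^4}/\overline{\phi^2}$ and $\overline{\phi^5}/\overline{\phi^2}$ tend to $\alpha=25/32$. We will show that each well is governed by

$$I_\mu[f]=\int\Big[f'^2+(w^2z^2-\mu)f^2+\alpha\Big(-\frac{f^4}2+\frac25|f|^5\Big)\Big]dz.$$

A well first fills at $\mu_*=\inf_{f\ne0}I_0[f]/\int f^2$. Let $\mathcal M$ be the set of nonnegative minimizers of $I_{\mu_*}$. It contains $f=0$. The next lemma shows that no member of $\mathcal M$ has a soft mode. Its proof adapts the turning-point method of Korman, Li, and Ouyang [12].

**Lemma 2.** *Let $w\le1/4$. The set $\mathcal M$ is finite, and $N_*=\max_{\mathcal M}\int f^2$ is positive. There is $\lambda>0$ such that, for all $f\in\mathcal M$,*

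$$H_f=-\partial_z^2+w^2z^2-\mu_*+\alpha(4f^3-3f^2)\ge\lambda.$$

*Proof.* A trial function proportional to $e^{-wz^2/2}$, with optimal amplitude, gives

$$\mu_*\le w-\alpha\,\frac{25}{216}\,\frac5{4\sqrt2}<w-0.079\le0.171. \tag{7}$$

In particular $H_f>0$ for $f=0$.

A minimizing sequence for $\mu_*$ eventually has $I_{\mu'}<0$ for a fixed $\mu'\in(\mu_*,w)$. Coercivity bounds it in the oscillator norm $\|f\|^2=\int[f'^2+z^2f^2]$. It also obeys $c\|f\|^2\le\int f^4\le C\|f\|^4$, so $\int f^4$ stays away from zero. By compact embedding it has a nonzero limit in $\mathcal M$.

Let $f\in\mathcal M$ be nonzero. It is positive, and by symmetric rearrangement it is even and decreases with $|z|$. It solves

$$-f''+w^2z^2f+F(f)=0,\qquad F(f)=-\mu_*f+\alpha(f^4-f^3).$$

Multiplying by $f$, integrating, and using $I_{\mu_*}[f]=0$ gives $\int f^5=\frac56\int f^4$. Thus $f(0)>5/6$, and Eq. (7) implies

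$$F'(f(0))>\frac{625}{3456}-\mu_*>0. \tag{8}$$

Minimality gives $H_f\ge0$. Suppose its lowest eigenvalue is zero, with even eigenfunction $\eta>0$. The cubic term of $I_{\mu_*}[f+t\eta]$ must then vanish:

$$\int_0^\infty F''(f)\,\eta^3\,dz=0. \tag{9}$$

Put $s=-f'$. Differentiating the equation for $f$ gives $H_fs=2w^2zf$, so $s>0$ for $z>0$. The Wronskian $\eta s'-\eta's$ has derivative $-2w^2zf\eta<0$ and vanishes at infinity. It is therefore positive, so $\eta/s$ decreases.

The function $F''(f)=6\alpha f(2f-1)$ changes sign once on $z>0$, from positive to negative, at some point $z_1$. With $\Lambda=\eta(z_1)/s(z_1)>0$, we thus have $F''(f)(\eta-\Lambda s)\ge0$. Moreover,

$$\frac d{dz}\big[\eta'^2-(w^2z^2+F'(f))\eta^2\big]=\big(F''(f)s-2w^2z\big)\eta^2.$$

Integrating this identity and using Eq. (8),

$$\int_0^\infty F''\eta^3\ge\Lambda\int_0^\infty F''s\eta^2=\Lambda\Big[F'(f(0))\eta(0)^2+\int_0^\infty2w^2z\eta^2\Big]>0.$$

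This contradicts Eq. (9). Every minimizer is therefore nondegenerate, and hence isolated. Since $\mathcal M$ is compact, it is finite. ∎

**Lemma 3.** *Let $V_0\to\infty$ and $\mu\to\mu_\infty$ along a sequence. For each term choose any ground state $\psi$ and any cell $Q$. Along a subsequence, $\|\psi-\phi f\|_{L^p(Q)}\to0$ for $2\le p<6$, where $f\ge0$ minimizes $I_{\mu_\infty}$.*

*Proof.* In the variables $(\mathbf u,z)$, the multiplier of $T$ is $\ell^2p_z^2/(|\mathbf p_u|^2+\ell^2p_z^2)$, which tends to zero almost everywhere. For any fixed $h(z)$ of finite oscillator norm, dominated convergence gives

$$\|T(\phi^2h^2\,1_Q)\|_2\to0. \tag{10}$$

Choose smooth cutoffs with $\chi^2+\tilde\chi^2=1$, such that $\chi=1$ for $|\mathbf x|\le d/4$ and $\chi=0$ for $|\mathbf x|\ge d/3$. Choose $\chi_0$ equal to one for $|\mathbf x|\le d/8$ and supported in $|\mathbf x|\le d/4$. Let $f_0$ minimize $I_{\mu_\infty}$, and set $v=\chi_0\phi f_0$. Then

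$$\begin{aligned}\Omega_\mu[\psi]-\Omega_\mu[\tilde\chi\psi]&=\Omega_\mu[\chi\psi]+o(1),\\ \Omega_\mu[\tilde\chi\psi+v]-\Omega_\mu[\tilde\chi\psi]&=\Omega_\mu[v]+o(1).\end{aligned}$$

To see this, note that Eq. (3) and Lemma 1 make $\psi$ and $v$ tend to zero in $L^p$, $2\le p<6$, on the part of $Q$ with $|\mathbf x|\ge d/8$. All local errors are supported there. The dipolar cross term from that part vanishes too, because $T(\tilde\chi^2\rho)$ is bounded in $L^2+L^\infty$ on $Q$. The core $|\mathbf x|\le d/8$ lies at least $d/8$ from the support of $\tilde\chi$, so its cross term is $O(A)$.

Since $\psi$ is a ground state, these identities and Eq. (10) give

$$\Omega_\mu[\chi\psi]\le\Omega_\mu[v]+o(1)=\min I_{\mu_\infty}+o(1).$$

On $Q$, write $\chi\psi=\phi h(z)+\zeta$, with $\zeta$ orthogonal to $\phi$ at each $z$. The Neumann gap gives $\|\zeta\|_2\le C\ell$, and Eq. (3) extends the convergence $\zeta\to0$ to all $2\le p<6$. The functions $h\ge0$ are bounded in the oscillator norm, so a subsequence converges weakly, and in $L^p$, to some $f$. Dropping the nonnegative transverse and $T$ terms in Eq. (1) gives $\liminf\Omega_\mu[\chi\psi]\ge I_{\mu_\infty}[f]$. Thus $f$ is a minimizer. ∎

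We now label states by the contents of their wells, as in the anticontinuum limit of nonlinear lattices [13]. The *pattern* of a ground state assigns to each cell the $f_j\in\mathcal M$ for which $\phi f_j$ is closest to $\psi$ in $L^2(Q_j)$. Ties are broken in a fixed order.

**Lemma 4.** *There are $\delta_0,C_1>0$, independent of $V_0$, such that the following holds for all large $V_0$. If ground states at $\mu_1,\mu_2\in[\mu_*-\delta_0,\mu_*+\delta_0]$ have the same pattern, then*

$$|n(\mu_1)-n(\mu_2)|\le C_1|\mu_1-\mu_2|.$$

*Proof.* Write $o(1)$ for quantities that vanish as $V_0\to\infty$ and $\delta_0\to0$, uniformly over cells and ground states. Let $\psi$ be any convex combination of the two states $\psi_1,\psi_2$. Lemma 3 allows an arbitrary choice of cells and states, so $\|\psi-\phi f_j\|_{L^p(Q_j)}=o(1)$. The linearization of Eq. (2) at $\psi$ is

$$\mathcal L\eta=\big(-\nabla^2+V_{\rm lat}-e_0+w^2z^2-\mu_1-3\psi^2+4\psi^3+bT\rho\big)\eta+2b\psi\,T(\psi\eta).$$

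We bound its quadratic form from below. The last term contributes $2b\langle\psi\eta,T(\psi\eta)\rangle\ge0$ and may be dropped.

On $Q_j$, the potential $T\rho$ is $o(1)$ in $L^2+L^\infty$. Indeed, Eq. (10) controls the nearby cells, and the distant cells contribute $O(A)$ pointwise. By Hölder's inequality and Eq. (3), discarding $T\rho$ and replacing $\psi$ by $\phi f_j$ changes the form on $Q_j$ by $o(1)\|\eta\|_j^2$.

In the remaining form, split $\eta=\phi h+\zeta$ as before. Lemma 2 and the Neumann gap give the lower bound

$$(\lambda-o(1))\|h\|_2^2+\Big(\frac c{\ell^2}-C\Big)\|\zeta\|_2^2-C\|h\|_2\|\zeta\|_2\ge\frac\lambda2\int_{Q_j}\eta^2.$$

Since $\phi f_j$ is bounded, the same form is also at least $c\|\eta\|_j^2-C\int_{Q_j}\eta^2$. A convex combination of the two bounds absorbs the errors. Summing over cells,

$$\langle\eta,\mathcal L\eta\rangle\ge\kappa\|\eta\|_2^2 \tag{11}$$

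for every $\eta$ supported in finitely many cells, with $\kappa>0$ independent of $V_0$ and of the pattern.

Let $\bar{\mathcal L}$ be the average of $\mathcal L$ along the segment from $\psi_2$ to $\psi_1$. It also satisfies Eq. (11). Subtracting the two EGPEs shows that $\xi=\psi_1-\psi_2$ obeys $\bar{\mathcal L}\xi=(\mu_1-\mu_2)\psi_2$.

Let $\chi$ equal one on an $R\times R$ block and vanish beyond the surrounding ring. The term $\langle\chi\xi,\bar{\mathcal L}(1-\chi)\xi\rangle$ consists of ring contributions and a $1/r^3$ interaction across the boundary, so it is $O(R\ln R)$. Hence

$$\kappa\|\chi\xi\|_2^2\le CR\,|\mu_1-\mu_2|\,\|\chi\xi\|_2+O(R\ln R).$$

As $R\to\infty$, the root mean square of $\xi$ per cell is at most $C|\mu_1-\mu_2|/\kappa$. The claim follows from $\psi_1^2-\psi_2^2=\xi(\psi_1+\psi_2)$ and the Cauchy-Schwarz inequality. ∎

*Proof of Theorem 3.* Fix $0<\delta\le\delta_0$ with $2C_1\delta\le\epsilon N_*/3$, and let $W=[\mu_*-\delta,\mu_*+\delta]$.

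The only minimizer of $I_{\mu_*-\delta}$ is zero. Every minimizer $f$ of $I_{\mu_*+\delta}$ has $\int f^2\ge N_*$, because $-\delta\int f^2\le I_{\mu_*+\delta}[f]\le-\delta N_*$. For large $V_0$, Lemma 3 therefore gives

$$n(\mu_*-\delta)\le\tfrac\epsilon3N_*,\qquad n(\mu_*+\delta)\ge\big(1-\tfrac\epsilon3\big)N_*.$$

By Theorem 1(a), every filling in $(\epsilon/3,1-\epsilon/3)$ is attained, and only for $\mu\in W$.

By Theorem 1(b), a periodic ground state of positive density has a periodic pattern. Since $\mathcal M$ is finite, the periodic patterns can be listed as $P_1,P_2,\dots$. Let $W_s$ be the closure of the set of $\mu\in W$ at which some ground state has pattern $P_s$. By Lemma 4 and continuity, $n$ is $C_1$-Lipschitz on $W_s$. The sets $W_s'=W_s\setminus\bigcup_{t<s}W_t$ are disjoint and measurable. With $|\cdot|$ denoting Lebesgue measure,

$$\Big|\bigcup_sn(W_s)\Big|\le C_1\sum_s|W_s'|\le2C_1\delta\le\tfrac\epsilon3N_*.$$

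Removing these densities leaves a set of fillings of measure at least $1-\epsilon$ with no periodic ground state.

Fix such a filling and a corresponding $\mu$. The last claim follows from a standard recurrence argument. By Lemma 1, the ground states contain a minimal nonempty compact set $X$ that is invariant under lattice translations. Finitely many translates of any nonempty open $U\subset X$ cover $X$. The translations that carry a given state into $U$ therefore come within a bounded distance of every point of the plane.

No single state is open in $X$, since it would then be periodic. The closed set of states with a fourfold axis at a given point also has empty interior. Otherwise some state would have two distinct fourfold axes, and these generate two independent translations.

Theorem 1(b) allows only countably many positions for a fourfold axis. By Baire's theorem, uncountably many states in $X$ have none. Threefold and sixfold axes are excluded by Theorem 1(b). ∎

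***Outlook.—*** The loss of fourfold and sixfold symmetry seen numerically in Ref. [4] is a provable property of the infinite DBEC, and in a deep lattice the frustration goes further. At most fillings every crystal is excluded, whatever its unit cell, and the ground state is uncountably degenerate. By Lemma 1, these states cannot even contain arbitrarily large patches with a fixed pair of periods, since a limit of translates would then be a periodic ground state.

These results concern the EGPE itself. We have not estimated the depth $V_1$, and in a sufficiently deep lattice a real gas develops number squeezing and dimensional-crossover corrections that the EGPE omits. Theorem 1 applies at the shallow depths simulated in Ref. [4], but we have not proved aperiodicity there. The natural next step is to establish Eq. (11) at those depths. It also remains open whether the aperiodic states are quasiperiodic, are periodic in one direction only, or are less ordered.

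---

[1] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[2] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[3] F. J. Burnell, M. M. Parish, N. R. Cooper, and S. L. Sondhi, "Devil's staircases and supersolids in a one-dimensional dipolar Bose gas," arXiv:0901.4366.

[4] E. J. Halperin, S. Ronen, and J. L. Bohn, "Frustration in a dipolar Bose-Einstein condensate introduced by an optical lattice," arXiv:2302.01315.

[5] Z.-H. Guo, K. Gan, and Q. Zhu, "Moiré and frustration physics of dipolar supersolids under periodic confinement," arXiv:2603.27983.

[6] M. Lewin and P. T. Nam, "Positive-density ground states of the Gross-Pitaevskii equation," arXiv:2310.03495.

[7] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[8] M. Biskup, L. Chayes, and S. A. Kivelson, "On the absence of ferromagnetism in typical 2D ferromagnets," Commun. Math. Phys. **274**, 217 (2007).

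[9] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983). The present potential separates into two Mathieu problems; see also the NIST Digital Library of Mathematical Functions, §28.8.

[10] M. Aizenman and B. Simon, Commun. Pure Appl. Math. **35**, 209 (1982).

[11] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[12] P. Korman, Y. Li, and T. Ouyang, Proc. R. Soc. Edinburgh A **126**, 599 (1996).

[13] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
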